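\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\f}{\mathfrak f}
\newcommand{\kk}{\mathfrak k}
\newcommand{\m}{\mathbf m}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{hyp}{Hypothesis}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{Equivariant spectral asymptotics without resolution of singularities}
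\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Weich's weak equivariant Weyl law and equivariant Gutzwiller trace formula for $h$-pseudodifferential operators invariant under an arbitrary compact group $G\subset O(n)$. The Weyl law follows from a first order Taylor expansion along each orbit and one elementary integral estimate. Neither desingularization nor stationary phase is needed, and the remainder contains a single logarithm whatever the orbit structure. In the trace formula, the smoothness of the critical set, the discreteness of the relative periodic orbits and the non-degeneracy of the Hessian all come from one rank computation.
\end{abstract}

\tableofcontents

\section{Introduction}

As $h\to0$, the spectrum of an $h$-pseudodifferential operator $\hat H$ is governed by the classical mechanics of its symbol $H$. The mean density of eigenvalues is a phase space volume (Weyl law), and the oscillations around the mean are a sum over periodic orbits (Gutzwiller formula). When a compact group $G$ commutes with $\hat H$, both statements have versions for the restriction $\hat H_\chi$ to an isotypic component. The phase space is then replaced by the zero level of the momentum map, which is in general singular if several orbit types occur.

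On compact manifolds, Donnelly \cite{Don78} and Br\"uning--Heintze \cite{BH79} found the leading term of the equivariant Weyl law by integrating the heat kernel over orbits. Br\"uning--Heintze \cite{BH84} later expanded the equivariant heat trace in powers and logarithms. Under assumptions on the orbit types, Weyl laws with remainder and trace formulae were proved by Guillemin--Uribe \cite{GU90}, El Houakmi--Helffer \cite{EH91} and Cassanas \cite{Cas06}.

Weich \cite{Wei14} proved two theorems that need no assumption on the action. The first is a weak Weyl law with remainder. It rests on Ramacher's asymptotics for oscillatory integrals with singular critical set \cite{Ram16}, which followed the partial result \cite{CR09} and also underlie the refinements \cite{Ram15,KR15}. That method blows up repeatedly along chains of isotropy types, shows that the weak transforms of the phase have clean critical sets, applies stationary phase uniformly in the exceptional parameters, and reassembles the leading term. Weich's second theorem is a Gutzwiller formula. It takes the oscillatory integral, its critical set and the kernel of its Hessian from the computations in \cite{Cas06}, and adds separate arguments for discreteness, smoothness and non-degeneracy.

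This article proves both theorems without these inputs. For the Weyl law we integrate out the momentum first. What remains is the integral of a Schwartz function, concentrated at scale $h$, over an orbit $Gx\subset\R^n$. Replacing the orbit by its tangent space gives an error of relative size $h/r(x)$, where $r(x)$ is a length below which the orbit is almost flat. All the singularities of the action are then handled by one estimate: the orbits with $r\le\epsilon$ have total weight $O(\epsilon)$ (Proposition \ref{prop:small}). For the Gutzwiller formula we observe that the differential of the phase is a combination of the displacement $g\Phi_t(z)-z$ and the momentum map. The Hessian matrix therefore never has to be computed, and the geometry reduces to the implicit function theorem (Proposition \ref{prop:clean}).

Several ideas are borrowed. Integration over orbits comes from \cite{Don78,BH79}. Induction over slice representations is a classical device, which is also behind \cite{BH84,Ram16}; here it is applied only to an inequality between positive functions. The use of coherent states, with the parity argument that removes half-integer powers of $h$, is due to Combescure--Ralston--Robert \cite{CRR99}. Cassanas \cite{Cas06} made it equivariant, and he also obtains a critical manifold as the preimage of a diagonal under a submersion. Cleanness of the fixed point set is the classical condition of \cite{DG75,GU90}. The dynamical hypotheses and their formulation through the group $\R\times G$ are Weich's.

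The results we quote are the slice and principal orbit theorems and three standard tools in which no group appears: the pseudodifferential functional calculus, the propagation of coherent states, and stationary phase. The last two are used only in Section \ref{sec:gutz}.

\section{Definitions and Notations}

\subsection{Hamilton mechanics and quantization}

We write $z=(x,\xi)\in\R^{2n}$, $J(x,\xi)=(\xi,-x)$, $\omega(\alpha,\alpha')=\alpha\cdot J\alpha'$ and $\langle v\rangle=(1+|v|^2)^{1/2}$. The dot product is extended bilinearly to complex vectors. The flow of $J\nabla H$ is $\Phi_t(z)=z_t=(x_t,\xi_t)$, and $\Sigma_E=H^{-1}(E)$. The following is assumed throughout.

\begin{hyp}\label{hyp:H}
The function $H\in C^\infty(\R^{2n},\R)$ is bounded below and satisfies $|\partial^\nu H|\le C_\nu\langle H\rangle$ for all $\nu$, and $\langle H(z)\rangle\le C\langle z-z'\rangle^{N_0}\langle H(z')\rangle$ for some $C,N_0$. Moreover $H^{-1}([E_1-\varepsilon_0,E_2+\varepsilon_0])$ is compact for some $E_1<E_2$ and $\varepsilon_0>0$.
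\end{hyp}

The flow is complete on $U=H^{-1}(]E_1-\varepsilon_0,E_2+\varepsilon_0[)$. The standard quantization $\Op_h(a)$ has the kernel $(2\pi h)^{-n}\int a(x,\xi)e^{i(x-y)\cdot\xi/h}d\xi$. In the Weyl quantization $\Op^w_h(a)$ the symbol is evaluated at $(\frac{x+y}2,\xi)$ instead. With the unitary operators
\[
 \mathcal T_h(z)u(y)=e^{\frac ih\xi\cdot(y-x/2)}u(y-x),\qquad \mathcal D_hu(y)=h^{-n/4}u(y/\sqrt h)
\]
one defines the coherent states and the anti-Wick quantization,
\[
 \varphi_z=\mathcal T_h(z)\mathcal D_h\big(\pi^{-n/4}e^{-|y|^2/2}\big),\qquad
 \Op_h^{aw}(a)=(2\pi h)^{-n}\int a(z)\,\langle\varphi_z,\cdot\,\rangle\,\varphi_z\,dz .
\]

For small $h$ the operator $\hat H=\Op_h^w(H)$ is essentially self-adjoint and has discrete spectrum in $[E_1,E_2]$. The functional calculus of Helffer--Robert \cite{HR83} (see also \cite[Chapters 8 and 9]{DS99}) states that for smooth $\zeta$ supported in $[E_1,E_2]$ and every $N$,
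\begin{equation}\label{eq:FC}
 \Big\|\zeta(\hat H)-\sum_{j<N}h^j\Op^w_h(a_j)\Big\|_{\Tr}=O(h^{N-n}),\qquad a_j\in C_0^\infty(U),\quad a_0=\zeta\circ H .
\end{equation}
The same holds for $\Op_h$ and for $\Op_h^{aw}$, with different $a_1,a_2,\dots$. Indeed, the Weyl symbols of $\Op_h(a)$ and $\Op_h^{aw}(a)$ are $e^{ih\partial_x\cdot\partial_\xi/2}a$ and $e^{h\partial_z\cdot\partial_z/4}a$. These can be Taylor expanded in $h$ in the Schwartz topology, and symbols bounded in $\mathcal S(\R^{2n})$ give operators of trace norm $O(h^{-n})$.

\subsection{Group actions and symmetry reduction}\label{sec:groups}

Let $G\subset O(n)$ be a compact group, not necessarily connected, with Lie algebra $\g$ and normalized Haar measure $dg$. We write $Gx$ for orbits, $\g x$ for their tangent spaces, and $G_x$, $\g_x$ for stabilizers. We need two standard facts \cite[Chapters IV and VI]{Bre72}.
\begin{itemize}
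\item \emph{Principal orbits.} There is a subgroup $H_{\rm prin}$ such that the points $x\in\R^n$ with $G_x$ conjugate to $H_{\rm prin}$ form an open set of full measure. These points are called principal. The dimension $\kappa$ of their orbits is the maximal orbit dimension.
\item \emph{Slices.} If $\xi\perp\g x$, then $G_{x+t\xi}=G_x\cap G_\xi$ for all small $t\ne0$.
\end{itemize}

The Hilbert--Schmidt norm $|A|$ on $\g$ satisfies $|Ax|\le|A||x|$ and defines a bi-invariant Riemannian metric on $G$. Let $\dist_G$ be the minimum of $1$ and the Riemannian distance, so that different components have distance $1$. If $K\subset G$ is a closed subgroup with Lie algebra $\kk$, then $\dist_G\le\dist_K$ on $K$. A shortest geodesic to $K$ meets $K$ orthogonally. Hence, if $k\in K$ is a nearest point to $g$ and $\dist_G(g,k)<1$, then
\begin{equation}\label{eq:polar}
 g=e^Ak,\qquad A\in\kk^\perp,\qquad |A|=\dist_G(g,k).
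\end{equation}
Conversely $\dist_G(e^A,K)=|A|$ for small $A\in\kk^\perp$.

The group acts on phase space by $g(x,\xi)=(gx,g\xi)$, and from now on $H$ is $G$-invariant. The vector field $z\mapsto Az$ has the Hamiltonian $\mu(z)(A)=\frac12\omega(Az,z)=\xi\cdot Ax$, which is conserved by $\Phi_t$. We put
\[
 \Omega_0=\mu^{-1}(0)=\{(x,\xi):\xi\perp\g x\},\qquad
 \Reg\Omega_0=\{z\in\Omega_0: G_z\text{ is conjugate to }H_{\rm prin}\}.
\]

On $L^2(\R^n)$ the group acts by $M(g)u(x)=u(g^{-1}x)$. Let $\pi_\chi$ be an irreducible representation with character $\chi$ and dimension $d_\chi$. The orthogonal projector $P_\chi=d_\chi\int_G\overline{\chi(g)}M(g)\,dg$ commutes with $\hat H$, and $\hat H_\chi$ is the restriction of $\hat H$ to its range. The multiplicity of the trivial representation of $H_{\rm prin}$ in $\pi_\chi$ is
\[
 m_\chi=[\pi_{\chi|H_{\rm prin}}:1]=\int_{H_{\rm prin}}\chi(k)\,dk .
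\]

\section{Weak equivariant Weyl asymptotics}

The aim of this section is the following result.

\begin{thm}\label{thm:weyl}
Let $G\subset O(n)$ be compact, let $H$ be $G$-invariant and satisfy Hypothesis \ref{hyp:H}, and let $f\in C_0^\infty(]E_1,E_2[)$. For small $h$ the operator $f(\hat H_\chi)$ is of trace class, and
\[
 \Tr f(\hat H_\chi)=(2\pi h)^{\kappa-n}d_\chi m_\chi\int_{\Reg\Omega_0}\frac{f(H(z))}{\Vol(Gz)}\,d(\Reg\Omega_0)(z)+O\big(h^{\kappa-n+1}\log h^{-1}\big).
\]
The volume of $Gz$ and the measure on $\Reg\Omega_0$ are those induced from $\R^{2n}$, and the integral converges absolutely.
\end{thm}

\begin{rem}
In \cite[Theorem 3.1]{Wei14} the logarithm is raised to the power $\Lambda$, the largest number of elements in a chain of orbit types. Since $\Lambda\ge1$, Theorem \ref{thm:weyl} contains that statement.
\end{rem}

The proof uses two functions on configuration space. The first bounds the mass that an orbit can put into a ball. The second is the scale below which the orbit will turn out to be almost flat.

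\begin{Def}
Let $V\subset\R^n$ be a $G$-invariant subspace and $\kappa$ the maximal orbit dimension in $V$. For $x\in V$ put
\begin{align*}
 w(x)&=\sup_{s>0}\ s^{-\kappa}\int_{\{g:\,|gx-x|<s\}}dg\ \in\ ]0,\infty],\\
 r(x)&=\max\{\rho\in[0,1]:\ |gx-x|\ge\rho\,\dist_G(g,G_x)\text{ for all }g\in G\}.
\end{align*}
\end{Def}

Both functions are $G$-invariant. They are measurable: $w$ is lower semicontinuous, and $r$ is upper semicontinuous because $x\mapsto\dist_G(g,G_x)$ is lower semicontinuous. For $t>0$,
\begin{equation}\label{eq:scale}
 w(tx)=t^{-\kappa}w(x),\qquad r(tx)\ge\min(1,t)\,r(x).
\end{equation}
We first treat a single orbit in $V=\R^n$.

\begin{lem}\label{lem:orbit}
For every principal $x\in\R^n$, every $b\in\mathcal S(\R^n)$ and every $h>0$,
\[
 \bigg|\int_G\overline{\chi(g)}\,b\Big(\frac{gx-x}h\Big)dg-\frac{m_\chi h^\kappa}{\Vol(Gx)}\int_{\g x}b(u)\,du\bigg|\le Ch^\kappa w(x)\min\Big(1,\frac h{r(x)}\Big).
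\]
The constant depends only on $G$, $\chi$ and a bound for $\langle v\rangle^{\kappa+3}(|b(v)|+|\nabla b(v)|)$.
\end{lem}

\begin{proof}
Write $r=r(x)$ and $w=w(x)$. The map $g\mapsto gx$ sends $dg$ to the normalized Riemannian measure of $Gx$. In the definition of $w$, let $s\to0$, or sum over the radii $s=2^jh$. This gives, respectively,
\begin{equation}\label{eq:mass}
 \frac1{\Vol(Gx)}\le Cw,\qquad \int_G\Big\langle\frac{gx-x}h\Big\rangle^{-\kappa-1}dg\le Ch^\kappa w .
\end{equation}
These bounds prove the lemma when $r\le h$. Assume $r>h$, and call an error \emph{admissible} if it is $O(h^{\kappa+1}w/r)$.

\emph{Step 1: Removing the character.} By right invariance of $dg$ we may replace $\chi$ by $\chi_x(g)=\int_{G_x}\chi(gk)\,dk$. This function equals $m_\chi$ on $G_x$, and its Lipschitz constant is at most that of $\chi$. Thus
\[
 |\chi_x(g)-m_\chi|\le C\dist_G(g,G_x)\le C\,\frac hr\cdot\frac{|gx-x|}h .
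\]
By \eqref{eq:mass}, replacing $\chi_x$ by $m_\chi$ causes an admissible error. For the same reason we may discard any set of $g$ on which $|gx-x|\ge r/8$, since there $1\le8\frac hr\cdot\frac{|gx-x|}h$.

\emph{Step 2: A chart of size $r$.} For $u\in\g x$ let $A_u\in\g_x^\perp$ be the solution of $A_ux=u$. The definition of $r$, applied to $g=e^{tA_u}$ with $t\to0$, gives $|A_u|\le|u|/r$. On the ball $B=\{u\in\g x:|u|<r/4\}$ consider
\[
 \psi(u)=e^{A_u}x-x=u+\sum_{j\ge1}\frac{A_u^j\,u}{(j+1)!}.
\]
Since $A_u$ is linear in $u$, the derivative of the sum has norm at most $e^{|u|/r}-1\le2|u|/r\le\frac12$. So $\psi$ embeds $B$ into $Gx-x$, with Jacobian $j_\psi(u)=1+O(|u|/r)$, and
\[
 |\psi(u)-u|\le|u|^2/r\le|u|/4 .
\]
The image contains every $gx-x$ of norm less than $r/8$. Indeed, for such $g$ we have $\dist_G(g,G_x)<\frac18$, so $gx=e^{A_u}x$ with $|A_u|<\frac18$ by \eqref{eq:polar}. The series then gives $|gx-x|\ge|u|/2$, that is, $u\in B$.

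\emph{Step 3: Passing to the tangent space.} Up to admissible errors, the integral over $G$ is now
\[
 \frac{m_\chi}{\Vol(Gx)}\int_{\g x}\mathbf 1_B(u)\,b(\psi(u)/h)\,j_\psi(u)\,du .
\]
On $B$ the mean value theorem shows that the integrand differs from $b(u/h)$ by at most
\[
 C\Big(\frac{|u|^2}{rh}+\frac{|u|}r\Big)\langle u/h\rangle^{-\kappa-3}\le C\,\frac hr\,\langle u/h\rangle^{-\kappa-1}.
\]
The same bound holds outside $B$, where $1\le4|u|/r$. Its integral over $\g x$ is $O(h^{\kappa+1}/r)$, and the first inequality in \eqref{eq:mass} completes the proof.
\end{proof}

Next we show that the orbits with small $r$ carry little weight.

\begin{prop}\label{prop:small}
For every compact $G\subset O(n)$ and every invariant subspace $V$ there is a constant $C$ such that
\[
 \int_{\{x\in V:\ |x|\le1,\ r(x)\le\epsilon\}}w(x)\,dx\le C\epsilon\qquad\text{for all }\epsilon>0 .
\]
\end{prop}

\begin{proof}
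We use induction on $\dim V$, for all groups at once. If $V=0$, then $w=r=1$ and $dx$ is a unit mass, so the claim holds. Let $V\neq0$. By compactness of the unit sphere, it suffices to estimate the integral over some conic neighborhood of a given unit vector $x_0$. Put
\[
 K=G_{x_0},\qquad \ell=\dim G/K,\qquad V'=(\R x_0\oplus\g x_0)^\perp\subset V,
\]
and let $\kappa',w',r'$ refer to the action of $K$ on $V'$.

\emph{Step 1: A lower bound for displacements.} There are $c,\delta\in\,]0,1[$ with the following property. If $x=x_0+y$ with $y\in V'$ and $|y|<\delta$, if $g\in G$, and if $k\in K$ is a nearest point to $g$, then
\begin{equation}\label{eq:slice}
 |gx-x|\ge c\big(\dist_G(g,k)+|ky-y|\big).
\end{equation}
To see this, suppose first that $\dist_G(g,k)<\eta<1$, and write $g=e^Ak$ as in \eqref{eq:polar}. Then
\[
 gx-x=Ax_0+(ky-y)+O\big(|A|(|A|+|y|)\big).
\]
The first two terms are orthogonal, and $A\mapsto Ax_0$ is injective on $\kk^\perp$. So \eqref{eq:slice} holds once $\eta$ is fixed small enough and $\delta\le\eta$. On the compact set where $\dist_G(g,K)\ge\eta$ we have $|gx_0-x_0|\ge c_0>0$. There $|gx-x|\ge c_0-2\delta$, and \eqref{eq:slice} holds after decreasing $\delta$ and $c$.

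The map
\[
 \Theta(t,A,y)=te^A(x_0+y),\qquad t>0,\quad A\in\kk^\perp,\quad y\in V',\quad |A|,|y|<\delta,
\]
is a local diffeomorphism at $(1,0,0)$. Its image $\mathcal V$ is our conic neighborhood of $x_0$.

\emph{Step 2: Comparison with the slice.} We claim that, for $x=x_0+y$ as above,
\begin{equation}\label{eq:compare}
 \kappa=\ell+\kappa',\qquad r(x)\ge c\,r'(y),\qquad w(x)\le Cw'(y).
\end{equation}
By \eqref{eq:slice} we have $G_x=K_y$, so $\dim Gx=\ell+\dim Ky$. The maximal orbit dimension is attained on a dense set, hence in $\mathcal V$, and the first claim follows. The second follows from
\[
 r'(y)\dist_G(g,G_x)\le\dist_G(g,k)+r'(y)\dist_K(k,K_y)\le\dist_G(g,k)+|ky-y|\le|gx-x|/c .
\]
For the third, let $s\le c$. By \eqref{eq:slice} and \eqref{eq:polar},
\[
 \{g:|gx-x|<s\}\subset\{e^Ak:\ A\in\kk^\perp,\ |A|<s/c,\ k\in K,\ |ky-y|<s/c\}.
\]
The map $(A,k)\mapsto e^Ak$ has bounded Jacobian, so this set has measure at most $Cs^\ell s^{\kappa'}w'(y)$. For $s>c$ we simply use $s^{-\kappa}\le c^{-\kappa}$ and $w'(y)\ge2^{-\kappa'}$; the latter holds because $|ky-y|<2$ for all $k$.

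\emph{Step 3: The radial integral.} The Jacobian of $\Theta$ is $O(t^{\dim V-1})$. Put $q=\dim V-1-\kappa=\dim V'-\kappa'$. By \eqref{eq:scale}, \eqref{eq:compare} and $G$-invariance,
\[
 \int_{\mathcal V\cap\{|x|\le1,\ r\le\epsilon\}}w\,dx\le C\int_0^1t^q\int_{\{|y|\le1,\ r'(y)\le\epsilon/(ct)\}}w'(y)\,dy\,dt .
\]
If $V'\ne0$, then $q\ge1$, since the $K$-orbits lie in spheres, and the inner integral is at most $C\epsilon/t$ by induction. If $V'=0$, then $q=0$, and the inner integral is $1$ for $t\le\epsilon/c$ and $0$ otherwise. In both cases the right side is $O(\epsilon)$.
\end{proof}

By \eqref{eq:scale}, the proposition remains true on any ball $|x|\le R$. Taking $\epsilon=1$ shows that $w$, and hence $1/\Vol(Gx)$, is locally integrable. Moreover $\min(1,h/r)=h+h\int_h^1\mathbf 1_{\{r\le\epsilon\}}\,\epsilon^{-2}d\epsilon$ for $h<1$, so that as $h\to0$
\begin{equation}\label{eq:log}
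 \int_{|x|\le R}w(x)\min\Big(1,\frac h{r(x)}\Big)dx=O(h\log h^{-1}).
\end{equation}

The last lemma serves only to put the leading term into the form stated in the theorem.

\begin{lem}\label{lem:measure}
The set $\Reg\Omega_0$ is a submanifold of $\R^{2n}$, and for continuous compactly supported $a$,
\[
 \int_{\R^n}\int_{(\g x)^\perp}a(x,\xi)\,d\xi\,\frac{dx}{\Vol(Gx)}=\int_{\Reg\Omega_0}\frac{a(z)}{\Vol(Gz)}\,d(\Reg\Omega_0)(z),
\]
both sides being absolutely convergent.
\end{lem}

\begin{proof}
The set $\Omega'=\{(x,\xi)\in\Omega_0:x\text{ principal}\}$ is open in $\Omega_0$ and is a vector bundle of rank $n-\kappa$ over the principal points. Let $z=(x,\xi)\in\Omega'$. By the two facts in Section \ref{sec:groups}, the subgroup $G_z=G_x\cap G_\xi$ of $G_x$ is conjugate to $G_x$, hence equal to it. In particular $\Omega'\subset\Reg\Omega_0$.

The shears $\tau_t(x,\xi)=(x+t\xi,\xi)$ preserve $\Omega_0$ and all stabilizers. For $z\in\Reg\Omega_0$, the slice property at each point of the line $x+\R\xi$ shows that $\tau_tz\in\Omega'$ for all $t$ outside a discrete set. Thus $\Reg\Omega_0=\bigcup_t\tau_t\Omega'$ is a manifold. By Fubini's theorem, $\tau_t\Omega'$ has full measure in it for some $t$, and therefore so does $\Omega'$.

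For $z\in\Omega'$ define $L:\g x\to\R^n$ by $L(Ax)=A\xi$. The projection $Gz\to Gx$ is an equivariant diffeomorphism, and $\g z$ is the graph of $L$. Hence
\[
 \Vol(Gz)=\det(1+L^*L)^{1/2}\Vol(Gx).
\]
Differentiating $\xi\cdot Ax=0$ gives $\dot\xi\cdot Ax=\dot x\cdot L(Ax)$. So $T_z\Omega'$ is the orthogonal sum of the graph of $L^*$ and the fiber $0\oplus(\g x)^\perp$, and the induced measure on $\Omega'$ is $\det(1+LL^*)^{1/2}d\xi\,dx$. The two determinants are equal, which proves the identity. The left side converges absolutely because $1/\Vol(Gx)$ is locally integrable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
Let $a\in C_0^\infty(\R^{2n})$ and $b_x(v)=(2\pi)^{-n}\int a(x,\xi)e^{-iv\cdot\xi}d\xi$. The functions $b_x$ form a bounded subset of $\mathcal S(\R^n)$ and vanish for large $|x|$. The operator $\Op_h(a)M(g)$ has the rapidly decreasing smooth kernel $h^{-n}b_x((gy-x)/h)$, so
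\[
 \Tr(\Op_h(a)P_\chi)=d_\chi h^{-n}\int_{\R^n}\int_G\overline{\chi(g)}\,b_x\Big(\frac{gx-x}h\Big)dg\,dx .
\]
Apply Lemma \ref{lem:orbit} to the inner integral, and integrate the error using \eqref{eq:log}. By Fourier inversion, $\int_{\g x}b_x(u)\,du=(2\pi)^{\kappa-n}\int_{(\g x)^\perp}a(x,\xi)\,d\xi$. With Lemma \ref{lem:measure} we obtain
\[
 \Tr(\Op_h(a)P_\chi)=(2\pi h)^{\kappa-n}d_\chi m_\chi\int_{\Reg\Omega_0}\frac{a(z)}{\Vol(Gz)}\,d(\Reg\Omega_0)(z)+O(h^{\kappa-n+1}\log h^{-1}).
\]
Finally, $f(\hat H)$ has finite rank and $\Tr f(\hat H_\chi)=\Tr(f(\hat H)P_\chi)$. Insert \eqref{eq:FC} for $\Op_h$ with $N=\kappa+1$. The term $a_0=f\circ H$ gives the asserted formula, while the other terms and the remainder contribute $O(h^{\kappa-n+1})$.
\end{proof}

\section{Equivariant Gutzwiller formula}\label{sec:gutz}

We turn to the oscillating part of the spectral density. Section \ref{sec:osc} writes it as an oscillatory integral, and Section \ref{sec:crit} finds the critical set and the kernel of the Hessian. The dynamical assumptions enter in Section \ref{sec:dyn}, and the trace formula follows in Section \ref{sec:proof}.

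\subsection{Spectral distribution and oscillatory integrals}\label{sec:osc}

Fix $E\in[E_1,E_2]$, a smooth function $\zeta$ supported in $[E_1,E_2]$, and $f\in\mathcal S(\R)$ whose Fourier transform $\hat f(t)=\int e^{-ist}f(s)\,ds$ has compact support. The spectral distribution is
\[
 \rho^\chi_{E,h}(f)=\Tr\Big(\zeta(\hat H_\chi)\,f\Big(\frac{E-\hat H_\chi}h\Big)\Big).
\]
Fourier inversion and the anti-Wick form of \eqref{eq:FC} give
\begin{equation}\label{eq:rho}
 \rho^\chi_{E,h}(f)=\frac{d_\chi}{2\pi}(2\pi h)^{-n}\sum_{l<N}h^l\int_{U\times\R\times G}\hat f(t)\overline{\chi(g)}\,a_l(z)\,I_h(z,t,g)\,dz\,dt\,dg+O(h^{N-n}),
\end{equation}
where $I_h(z,t,g)=\langle\varphi_z,M(g)e^{it(E-\hat H)/h}\varphi_z\rangle$.

We quote the propagation theorem for coherent states \cite[Theorem 3.5]{CR97}, in the form given in \cite[Section 3]{CRR99}. Write the differential of $\Phi_t$ at $z$ as $\left(\begin{smallmatrix}\mathsf A&\mathsf B\\\mathsf C&\mathsf D\end{smallmatrix}\right)$. The matrix $\Gamma=(\mathsf C+i\mathsf D)(\mathsf A+i\mathsf B)^{-1}$ is symmetric with $\im\Gamma>0$. Put
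\[
 S(z,t)=t(E-H(z))+\frac12\int_0^t\omega(\dot z_s,z_s)\,ds .
\]
Then for every $N$, locally uniformly in $(z,t)\in U\times\R$,
\begin{equation}\label{eq:propagation}
 e^{it(E-\hat H)/h}\varphi_z=\frac{e^{iS/h}}{\det(\mathsf A+i\mathsf B)^{1/2}}\,\mathcal T_h(z_t)\mathcal D_h\Big(\pi^{-n/4}e^{\frac i2\Gamma y\cdot y}\sum_{j<N}h^{j/2}p_j(y)\Big)+O_{L^2}(h^{N/2}).
\end{equation}
Here $p_0=1$, and $p_j$ is a polynomial of the same parity as $j$ whose coefficients are smooth in $(z,t)$. The square root is continuous in $t$ and equals $1$ at $t=0$.

For an invertible matrix with spectrum in the closed right half plane, $\det_*^{-1/2}$ denotes the product of the principal values of $\lambda^{-1/2}$ over its eigenvalues $\lambda$. We introduce the displacement
\[
 \beta=(\beta_x,\beta_\xi)=gz_t-z,
\]
the matrices $\Gamma_g=g\Gamma g^{-1}$ and $W=(1+i\Gamma_g)(1-i\Gamma_g)^{-1}$, and the phase
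\[
 \phi_E=S+\tfrac12\omega(z,gz_t)+\tfrac i4Q(\beta),\qquad Q(\beta)=|\beta|^2-W(\beta_x-i\beta_\xi)\cdot(\beta_x-i\beta_\xi).
\]
This is the phase used in \cite{Cas06,Wei14}. From $\im\Gamma_g>0$ we get $\|W\|<1$, so $\re Q$ is positive definite. Finally let
\[
 \Delta(z,t)=\det\Big(\frac{\mathsf A+i\mathsf B-i(\mathsf C+i\mathsf D)}2\Big)^{-1/2},
\]
with the branch that is continuous in $t$ and equals $1$ at $t=0$.

\begin{prop}\label{prop:overlap}
There are polynomials $q_j$ on $\R^{2n}$, of the same parity as $j$ and with coefficients smooth in $(z,t,g)$, such that $q_0=1$ and, locally uniformly,
\[
 I_h(z,t,g)=\Delta\,e^{i\phi_E/h}\sum_{j<N}h^{j/2}q_j(\beta/\sqrt h)+O(h^{N/2}).
\]
\end{prop}

\begin{proof}
Insert \eqref{eq:propagation} into $I_h$ and use the identity
\[
 \mathcal T_h(z)^*M(g)\mathcal T_h(z_t)\mathcal D_h=e^{\frac i{2h}\omega(z,gz_t)}\,\mathcal D_h\mathcal T_1(\beta/\sqrt h)M(g),
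\]
which follows from the definitions. With $(u,v)=\beta/\sqrt h$, what remains are the Gaussian integrals
\[
 \pi^{-n/2}e^{-\frac12|u|^2+\frac i2u\cdot v}\int p_j(g^{-1}y)\,e^{-\frac12(1-i\Gamma_g)y\cdot y-(u-iv)\cdot y}dy
 ={\det}_*^{-1/2}\Big(\frac{1-i\Gamma}2\Big)q_j(u,v)\,e^{-\frac14Q(u,v)}.
\]
For $j=0$ this is the usual formula, since $(1-i\Gamma_g)^{-1}=\frac12(1+W)$. The general case, including the parity of $q_j$, follows by differentiating the integral with respect to $u-iv$. The two determinants combine to $\Delta$.
\end{proof}

\subsection{The critical set}\label{sec:crit}

The group $F=\R\times G$ acts on $U$ by $(t,g)z=g\Phi_t(z)$. Its Lie algebra is $\f=\R\oplus\g$, its orbits have the tangent spaces $\f z=\R J\nabla H(z)+\g z$, and $\m=(H-E,\mu):U\to\f^*$ is a momentum map for it. Thus
\[
 \m^{-1}(0)=\Omega_0\cap\Sigma_E,\qquad \ker d\m(z)=(\f z)^\omega,
\]
where the superscript denotes the symplectic complement. On $U\times F$ consider the map
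\[
 \Psi(z,t,g)=\big(\beta(z,t,g),\m(z)\big).
\]

\begin{prop}\label{prop:crit}
The critical set $\mathcal C=\{\im\phi_E=0,\ d\phi_E=0\}$ equals $\Psi^{-1}(0)$. At each of its points, the complex kernel of the Hessian $\phi_E''$ is the complexification of $\ker d\Psi$.
\end{prop}

\begin{proof}
Vary the integral in $S$, integrate by parts, and use $\omega(\dot z_s,dz_s)=dH(z)$ for fixed $s$. This gives the first variation of the action,
\[
 dS=(E-H)\,dt+\tfrac12\omega(dz_t,z_t)-\tfrac12\omega(dz,z),
\]
where $dz_t$ is the differential in $(z,t)$. For $z'=gz_t$ we have $\frac12\omega(dz',z')=\frac12\omega(dz_t,z_t)+\mu(z)(g^{-1}dg)$, because $\mu$ is conserved. With the coframe $\theta=(dt,g^{-1}dg)$ of $F$ we therefore get
\[
 d\big(S+\tfrac12\omega(z,z')\big)=-\langle\m,\theta\rangle+\tfrac12\omega(dz+dz',\beta).
\]
As $Q$ is quadratic in $\beta$, there are smooth complex one-forms $\vartheta_j$ with
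\[
 d\phi_E=-\langle\m,\theta\rangle+\sum_j\beta_j\vartheta_j .
\]
Now $\im\phi_E=\frac14\re Q(\beta)$ vanishes exactly where $\beta=0$, and there $d\phi_E=0$ means $\m=0$. This is the first claim.

Differentiating at a point of $\mathcal C$ gives
\[
 \phi_E''(v,\cdot)=-\langle d\m(v),\theta\rangle+\sum_jd\beta_j(v)\,\vartheta_j,\qquad \im\phi_E''(v,\bar v)\ge c\,|d\beta(v)|^2
\]
for all complex tangent vectors $v$ and some $c>0$. If $\phi''_E(v,\cdot)=0$, the inequality forces $d\beta(v)=0$, and then the identity forces $d\m(v)=0$. The converse is clear from the identity.
\end{proof}

\subsection{The dynamical assumptions}\label{sec:dyn}

We now recall the two assumptions of \cite{Wei14}.

\begin{hyp}[$G$-non-stationarity]\label{hyp:ns}
For all $z\in\Omega_0\cap\Sigma_E$ one has $J\nabla H(z)\notin\g z$.
\end{hyp}

Let $(z,t,g)\in\mathcal C$ with $t\ne0$, so that $z\in\Omega_0\cap\Sigma_E$ and $g\Phi_t(z)=z$. Then $\gamma=Fz$ is called a \emph{relative periodic orbit}. It is a compact submanifold, since $F/F_z$ is the image of $[0,|t|]\times G$. Its relative periods $\{s:\Phi_s(z)\in Gz\}$ form a closed subgroup of $\R$, which is not all of $\R$ by Hypothesis \ref{hyp:ns}. This subgroup is therefore $T_\gamma\Z$ for some $T_\gamma>0$. For $k\in\Z$ put
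\[
 M_{k,\gamma}=\{(z,kT_\gamma,g):\ z\in\gamma,\ g\in G,\ g\Phi_{kT_\gamma}(z)=z\}.
\]
For $k\neq0$ these compact sets form a partition of $\mathcal C\cap\{t\ne0\}$.

Since $\m$ vanishes on $\gamma$, we have $\f z\subset(\f z)^\omega$. At $(z,t,g)\in\mathcal C$ the differential $(g\Phi_t)_*$ is symplectic and preserves $\f z$, so it induces a map $\mathcal P$ on $(\f z)^\omega/\f z$. If the quotient is identified with $(\f z\oplus J\f z)^\perp$, this is the block $\mathcal P$ of \cite{Wei14}.

\begin{hyp}[$G$-non-degeneracy]\label{hyp:nd}
At every $(z,t,g)\in\mathcal C$ with $t\in\supp\hat f$, the number $1$ is not an eigenvalue of $\mathcal P$.
\end{hyp}

\begin{prop}\label{prop:clean}
Assume Hypotheses \ref{hyp:ns} and \ref{hyp:nd}, and let $0\notin\supp\hat f$. Then only finitely many pairs $(k,\gamma)$ satisfy $kT_\gamma\in\supp\hat f$. For each of them, $M_{k,\gamma}$ is a submanifold of codimension $2n$ in $U\times F$, it is open in $\mathcal C$, and $\phi_E''$ is non-degenerate on its normal spaces.
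\end{prop}

\begin{proof}
Since $F$ acts transitively on $\gamma$, the map $\gamma\times F\to\gamma\times\gamma$, $(z,t,g)\mapsto(z,g\Phi_t(z))$, is a submersion. The set $M=M_{k,\gamma}$ is open in the preimage of the diagonal. So it is a manifold of dimension $\dim F$, with
\[
 TM=\{v=(\alpha,\dot t,\dot g):\ \alpha\in\f z,\ d\beta(v)=0\}.
\]
On the other hand,
\[
 \ker d\Psi=\{v=(\alpha,\dot t,\dot g):\ \alpha\in(\f z)^\omega,\ d\beta(v)=0\}.
\]
Modulo $\f z$ we have $d\beta(v)\equiv((g\Phi_t)_*-1)\alpha$. For $v\in\ker d\Psi$, the class of $\alpha$ is thus fixed by $\mathcal P$, and so $\alpha\in\f z$. Hence
\[
 \ker d\Psi=TM\qquad\text{along }M .
\]

All the claims follow from this equality. By Proposition \ref{prop:crit}, the Hessian is non-degenerate on the normal spaces. Next, $d\Psi$ has rank $2n$ at each point of $M$, so we can select $2n$ components of $\Psi$ with independent differentials there. Near the point, their zero set is a manifold of dimension $\dim F$ that contains $\mathcal C$, and $\mathcal C$ contains the manifold $M$ of the same dimension. The three sets therefore agree near the point, so $M$ is open in $\mathcal C$. Finally, a partition of the compact set $\mathcal C\cap\{t\in\supp\hat f\}$ into nonempty open subsets is finite.
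\end{proof}

\subsection{Proof of the trace formula}\label{sec:proof}

We use stationary phase in the following form (\cite[Theorems 7.7.1 and 7.7.5]{Hor83}, \cite[Theorem 3.3]{CRR99}). Let $\phi$ be a smooth function on a Riemannian manifold with $\im\phi\ge0$, and let $a\in C_0^\infty$. If $\supp a$ does not meet the critical set, then $\int ae^{i\phi/h}=O(h^\infty)$. Suppose instead that the critical set is a compact submanifold $M$ of codimension $2n$, that $\phi=\phi_0$ on $M$, and that $\phi''$ is non-degenerate on the normal bundle $NM$. Then
\begin{equation}\label{eq:SP}
 \int ae^{i\phi/h}\sim(2\pi h)^ne^{i\phi_0/h}\sum_{m\ge0}h^m\int_ML_ma\,d\sigma,\qquad L_0={\det}_*^{-1/2}\big(\phi''_{|NM}/i\big),
\end{equation}
where $L_m$ is a differential operator of order at most $2m$.

Below, $d\sigma$ is the induced Riemannian measure on $M_{k,\gamma}$ divided by the Riemannian volume of $G$, which accounts for the normalization of $dg$. We can now state the result.

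\begin{thm}\label{thm:gutz}
Let $G\subset O(n)$ be compact, and let $H$ be $G$-invariant and satisfy Hypothesis \ref{hyp:H}. Let $E\in[E_1,E_2]$ and $\hat f\in C_0^\infty(\R\setminus\{0\})$, and assume Hypotheses \ref{hyp:ns} and \ref{hyp:nd}. Then there is a complete asymptotic expansion
\[
 \rho^\chi_{E,h}(f)\sim\frac{d_\chi}{2\pi}\sum_{\gamma,k}e^{iS_{k,\gamma}/h}\bigg(\zeta(E)\hat f(kT_\gamma)\int_{M_{k,\gamma}}\overline{\chi(g)}\,d(z,t,g)\,d\sigma+\sum_{j\ge1}h^ja_{j,\gamma,k}(\hat f)\bigg).
\]
The outer sum is finite. It runs over the relative periodic orbits $\gamma\subset\Omega_0\cap\Sigma_E$ and the integers $k$ with $kT_\gamma\in\supp\hat f$. The $a_{j,\gamma,k}$ are distributions supported in $\{kT_\gamma\}$, and
\[
 S_{k,\gamma}=\int_0^{kT_\gamma}\xi_s\cdot\dot x_s\,ds,\qquad d(z,t,g)={\det}_*^{-1/2}\Big(\frac{(\phi_E'')_{|NM_{k,\gamma}}}i\Big)\,\Delta(z,t).
\]
\end{thm}

\begin{rem}
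This is \cite[Theorem 4.11]{Wei14}, with the same phase and the same density. Compared with the formula printed in the preprint, we have written out the factor $\zeta(E)$, the factor $i/h$ in the exponential (which multiplies the terms of all orders), and the branch of $\Delta$. The denominator $2$ in $\Delta$ agrees with \cite[Proposition 4.1]{Wei14}.
\end{rem}

\begin{proof}
On $M_{k,\gamma}$ we have $H=E$ and $gz_t=z$, and hence $x_t\cdot\xi_t=x\cdot\xi$. So
\[
 \phi_E=\frac12\int_0^t(\xi_s\cdot\dot x_s-x_s\cdot\dot\xi_s)\,ds=S_{k,\gamma}.
\]
This number does not depend on $z\in\gamma$, because the function $\xi\cdot\partial_\xi H$ is $G$-invariant and thus $T_\gamma$-periodic along the trajectories in $\gamma$.

Insert Proposition \ref{prop:overlap} into \eqref{eq:rho}. Up to an error $O(h^{N/2-n})$ with $N$ arbitrary, $\rho^\chi_{E,h}(f)$ becomes a finite sum of terms
\[
 \frac{d_\chi}{2\pi}(2\pi h)^{-n}\,h^{l+(j-|\nu|)/2}\int\hat f(t)\,\overline{\chi(g)}\,a_l(z)\,\Delta\,q_{j,\nu}\,\beta^\nu\,e^{i\phi_E/h}\,dz\,dt\,dg,
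\]
where the $q_{j,\nu}(z,t,g)$ are the coefficients of $q_j$. Since $j-|\nu|$ is even, only integer powers of $h$ occur. The amplitudes have compact support. By Proposition \ref{prop:clean} and a partition of unity, each integral is, modulo $O(h^\infty)$, a sum of expansions \eqref{eq:SP} over the finitely many $M_{k,\gamma}$, and the factors $(2\pi h)^{\pm n}$ cancel.

The function $\beta^\nu$ vanishes to order $|\nu|$ on $M_{k,\gamma}$, so only the terms with $2m\ge|\nu|$ survive in \eqref{eq:SP}. The term displayed above is therefore $O(h^{l+j/2})$. Consequently each power of $h$ receives finitely many contributions, and $h^0$ receives only the one with $l=j=m=0$. As $a_0=\zeta(E)$ on $\Sigma_E$ and $q_0=1$, this is the stated leading term. Finally, $t=kT_\gamma$ on $M_{k,\gamma}$, so every coefficient is a finite linear combination of derivatives of $\hat f$ at $kT_\gamma$.
\end{proof}

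\end{document}
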